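\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exap}[thm]{Example}

\title{Asymptotic Betti Numbers of Varieties Fibered over a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

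\maketitle

\section{Introduction}

In this paper we determine, to leading order, the graded Betti numbers of a variety fibered over a curve when the embedding grows only in the direction of the base. We show that every row of the Betti table, after rescaling, converges to an explicit function that is read off from the syzygies of one fiber.

Let $X$ be a complex projective variety, and let $f\colon X\to C$ be a morphism onto a smooth projective curve with $f_*\O_X=\O_C$. Fix a line bundle $A$ on $X$ that is $f$-ample and $f$-generated, and a divisor $D$ of degree one on $C$. For $d\gg0$ put:
\[ L_d=A\otimes f^*\O_C(dD),\qquad V=H^0(X,L_d),\qquad N=\dim V .\]
The Koszul group $K_{p,q}(X;L_d)$ is the homology of:
\[ \wedge^{p+1}V\otimes H^0(L_d^{q-1})\to \wedge^{p}V\otimes H^0(L_d^{q})\to \wedge^{p-1}V\otimes H^0(L_d^{q+1}).\]
Its dimension $k_{p,q}=k_{p,q}(X;L_d)$ is the entry in column $p$ and row $q$ of the Betti table of the section ring of $L_d$.

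When an embedding grows in an ample direction, Ein and Lazarsfeld \cite{EL} and Park \cite{P} describe which Betti numbers are nonzero. Ein, Erman and Lazarsfeld \cite{EEL} proposed that the rows should look like Gaussians, and verified this for curves. Following them, we call row $q$ \emph{asymptotically normal} if there are numbers $F(d)$ such that, for every real $s$:
\[ F(d)\cdot k_{p_d,q}\to e^{-s^2/2}\quad\text{whenever}\quad p_d=\tfrac N2+\tfrac s2\sqrt N+o(\sqrt N).\]

Bruce \cite{B1,B2} raised the corresponding questions for growth in a semi-ample direction. She settled the quantitative one for certain toric surfaces, including the Hirzebruch surfaces, when the fibers are embedded as conics: row $1$ is asymptotically normal and row $2$ is not \cite{B2}. In that case there are closed formulas for the Betti numbers \cite{Le}. For fibers of higher degree, even on $\P^1\times\P^1$, the earlier work known to us consists of computations and conjectures \cite{BC}, formulas near the end of the table \cite{Le}, and general estimates of the order of magnitude \cite{Er2}.

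We solve the problem of finding the leading term for every variety fibered over a curve. Let $Y$ be the generic fiber of $f$, a variety over $\Bbbk=\C(C)$. Put $E=H^0(Y,A)$ and $e=\dim E$. Contraction makes each row
\[ K^q=\bigoplus_j K_{j,q}(Y;A)\]
a graded module over the exterior algebra $\wedge E^\vee$. For any graded module $G=\bigoplus_{j=0}^e G_j$ and any real number $\beta$, define:
\[ \delta_\beta(G;x)=\sum_{j=0}^e \dim G_j\cdot x^j(1-x)^{e-j}\,(j+\beta-ex).\]

\begin{thm1}[\ref{main}]
Fix $q\ge1$. If $d\to\infty$ and $p/N\to x\in(0,1)$, then
\[ \frac{k_{p,q}(X;L_d)}{d\binom Np}\ \longrightarrow\ \Phi_q(x):=\max_{G}\,\delta_q(G;x)-\frac{1-x}{x}\,\min_{Q}\,\delta_{q-1}(Q;x),\]
where $G$ runs over the graded submodules of $K^q$, and $Q$ over the graded quotients of $K^{q-1}$.
\end{thm1}

Only finitely many dimension vectors occur, so $x\Phi_q(x)$ is continuous and piecewise polynomial. If the fiber is arithmetically Cohen--Macaulay with a pure resolution, the extrema are attained at zero or at the whole module. This gives the answer for ruled surfaces in every fiber degree.

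\begin{thm1}[\ref{ruled}]
Suppose that $Y\cong\P^1$ and $\deg A|_Y=a$. Then
\begin{align*}
\Phi_1(x)&=(1-x)^2\max\{\,a+1-2ax,\ (a+1)(1-x)^a\,\},\\
\Phi_2(x)&=\frac{(1-x)^3}{x}\max\{\,0,\ (a+1)(1-x)^a-(a+1-2ax)\,\}.
\end{align*}
\end{thm1}

For $a\ge2$ the two branches cross at a single point $x_a\in(\frac12,1)$. For example, $x_2=\frac23$ and $x_3=\frac{3-\sqrt3}{2}$. To the left of $x_a$, the linear strand is asymptotically as small as the Hilbert function allows. To the right of $x_a$, almost all linear syzygies come from the scroll $\P(f_*A)$, and rows $1$ and $2$ have the same order of magnitude. Thus these Betti tables are far from pure, in contrast with those of curves of large degree \cite{Er1}.

We can then decide the question of normality for fibered surfaces, and for the linear strand in every dimension.

\begin{thm1}[\ref{normal}]
Row $1$ is always asymptotically normal. If $X$ is a smooth surface and $H^1(Y,A)=0$, then row $2$ is asymptotically normal if and only if $Y$ has positive genus.
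\end{thm1}

Our method needs the base to be a curve. We make no claim about growth in a direction of Iitaka dimension two or more, which includes the original setting of \cite{EEL} for surfaces.

We now outline the proof. As in \cite{S} and \cite{Bu}, we push the problem down to $C$. Let $\cM$ be the kernel of $V\otimes\O_C\to f_*L_d$. The Koszul complex becomes a complex of vector bundles on $C$, and its homology sheaves are filtered with quotients:
\[ \wedge^{p-j}\cM\otimes\cK_{j,q}\big((j+q)dD\big),\]
where $\cK_{j,q}$ has generic fiber $K_{j,q}(Y;A)$. Such a quotient has slope about $(j+q-ex)d$. These slopes can have both signs, so everything depends on how much cancellation the extensions produce. Each submodule $G\subseteq K^q$ gives a subsheaf whose normalized degree tends to $\delta_q(G;x)$. This yields a lower bound on the number of sections. The point is to show that no other subsheaf does much better.

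To do so, we replace $V$ by a general subspace of fixed dimension $m$. The homology sheaves then have bounded rank, and they vary in a large family. An argument of Grauert--M\"ulich type shows that, up to a bounded error, their sections are accounted for by a single submodule of $K^q$. This is done in Section 2. Returning from $m$ sections to all of $V$ can only create further cancellation. The upper bound that results is essentially the $m$-th Bernstein polynomial of the lower bound, so the two meet as $m\to\infty$. This is Section 3. In Section 4 we deduce the limit formula and evaluate it for pure resolutions. In Section 5 we study the middle of the table, where a concentration argument shows that row $2$ of a ruled surface is zero or still growing geometrically.

\section{Sections of bundles induced by a general linear series}

In this section, we construct the bundles that will compute syzygies, and we bound their sections for a general linear series of fixed dimension. Let $g$ be the genus of $C$, and fix an effective divisor $P$ of degree $2g+2$. Let $\cE$ be a vector bundle of rank $e$ on $C$ (later $\cE=f_*A$). Write $\cE_d=\cE(dD)$ and $V=H^0(\cE_d)$, so that $N=\dim V=ed+O(1)$.

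\subsection{Key lemma}
We begin with linear algebra over a field of characteristic zero. Let $\phi\colon U\to E$ be a surjection of vector spaces with kernel $M\ne0$. Let $K=\bigoplus_{j=0}^eK_j$ be a graded $\wedge E^\vee$-module, where $E^\vee$ lowers degrees by one. All submodules and quotients will be graded. Put:
\[ H(\phi,K)=\Hom_{\wedge E^\vee}(\wedge U^\vee,K),\]
and let $H_p(\phi,K)$ consist of the maps sending $\wedge^lU^\vee$ to $K_{p-l}$ for all $l$. Since $\wedge U^\vee$ is free over $\wedge E^\vee$, this is an exact functor of $K$. A splitting of $\phi$ gives:
\begin{equation}\label{split}
H_p(\phi,K)\cong\bigoplus_j\wedge^{p-j}M\otimes K_j .
\end{equation}
The stabilizer of $\phi$ in $GL(U)$ acts on this space. Its Lie algebra is
\[ \Hom(U,M)=\mathfrak{gl}(M)\oplus(M\otimes E^\vee).\]
The first summand acts on the exterior powers in \eqref{split}. An element $u\otimes\lambda$ of the second sends $\omega\otimes\kappa$ to $\pm\,u\wedge\omega\otimes\lambda\kappa$.

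\begin{lem}\label{invariant}
Every subspace of $H_p(\phi,K)$ that is stable under $\Hom(U,M)$ has the form $H_p(\phi,G)$ for a submodule $G\subseteq K$.
\end{lem}

\begin{proof}
The nonzero exterior powers of $M$ are absolutely irreducible and pairwise non-isomorphic $\mathfrak{gl}(M)$-modules. So the subspace is $\bigoplus\wedge^{p-j}M\otimes G_j$ for subspaces $G_j\subseteq K_j$, where $p-\dim M\le j\le p$. Stability under $M\otimes E^\vee$ gives $E^\vee G_j\subseteq G_{j-1}$ whenever $j$ and $j-1$ both lie in this range. Put $G_j=0$ above the range and $G_j=K_j$ below it.
\end{proof}

Now let $\cK=\bigoplus_{j=0}^e\cK_j$ be a coherent graded $\wedge\cE^\vee$-module on $C$, with generic fiber $K$. Then $\bigoplus\cK_j(jdD)$ is a $\wedge\cE_d^\vee$-module. Let $\phi\colon U\to V$ be a linear map whose image generates $\cE_d$, and put:
\[ \cM_\phi=\ker(U\otimes\O_C\to\cE_d).\]
The construction above, applied to sheaves, gives coherent sheaves $\cH_p(\phi,\cK)$. When $\phi$ is the identity of $V$ we write $\cM_V$ and $\cH_p(V,\cK)$. Filtering $\cK$ by its submodules $\cK_{\le j}$ shows that $\cH_p(\phi,\cK)$ has a filtration with quotients:
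\begin{equation}\label{pieces}
\wedge^{p-j}\cM_\phi\otimes\cK_j(jdD).
\end{equation}

Suppose that $\cK$ is locally free. A submodule $G\subseteq K$ extends to a saturated subsheaf $\cG\subseteq\cK$, which is again a submodule, and $\cH_p(\phi,\cG)$ is a subbundle of $\cH_p(\phi,\cK)$. If $\dim U=m$ and $T$ is a line bundle, then \eqref{pieces} gives:
\begin{multline}\label{degree}
\deg\big(\cH_p(\phi,\cG)\otimes T\big)\\
=\sum_j\binom{m-e}{p-j}\Big[\deg\cG_j+\dim G_j\Big(jd+\deg T-\frac{p-j}{m-e}\deg\cE_d\Big)\Big].
\end{multline}

For $m>e$ and $d\gg0$, a general map $\C^m\to V$ is injective and its image generates $\cE_d$. The main result of this section is the following.

\begin{lem}\label{key}
Fix a locally free $\cK$ and an integer $m>e$. There is a constant $b$, independent of $d$, with the following property. Let $d\gg0$, let $T$ be any line bundle on $C$, and let $\phi\colon\C^m\to V$ be general. Then for each $p$ there is a submodule $G\subseteq K$ with:
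\[ h^0\big(\cH_p(\phi,\cK)\otimes T\big)\le\deg\big(\cH_p(\phi,\cG)\otimes T\big)+b .\]
\end{lem}

\subsection{Proof of Lemma \ref{key}}
The argument is modeled on the proof of the Grauert--M\"ulich theorem \cite[\S3.1]{HL}; see \cite{LRT} for a version concerning sections of a fibration. It rests on the following standard bound for the kernel bundle of the complete series.

\begin{lem}\label{generated}
For $d\gg0$, the bundle $\cM_V(P)$ is globally generated.
\end{lem}

\begin{proof}
Let $c\in C$ and $P'=P-c$. Then $P'$ is nonspecial and moves in a base point free pencil. For $d\gg0$, independently of $c$, we have $H^1(\cE_d(-P'))=0$. By the base point free pencil trick, $V\otimes H^0(P')\to H^0(\cE_d(P'))$ is surjective. Hence $H^1(\cM_V(P-c))=0$ for every $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Only finitely many values of $p$ matter, so we fix one. Write $U=\C^m$ and $\cH_\phi=\cH_p(\phi,\cK)\otimes T$. The rank $\rho$ of this bundle does not depend on $d$ or $T$.

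Let $\Omega\subseteq\Hom(U,V)$ be the open set of maps whose image generates $\cE_d$. Let $\mathbb E\to C$ be the bundle whose fiber over $c$ is the space of surjections $U\to\cE_d|_c$. The fiber of $\cH_\phi$ at $c$ depends only on $c$ and the value $\phi(c)$. So the $\cH_\phi$ are the restrictions of a bundle on $\Omega\times C$ that is pulled back along:
\[ \mathrm{ev}\colon\Omega\times C\to\mathbb E,\qquad(\phi,c)\mapsto\phi(c).\]
This map is smooth, and its relative tangent bundle is $U^\vee\otimes\cM_V$.

Shrink $\Omega$ so that $h^0(\cH_\phi(kP))$ is constant on $\Omega$ for $0\le k\le\rho$, and fix $\phi\in\Omega$. Let $\cS_k\subseteq\cH_\phi$ be the subbundle whose generic fiber is spanned by $H^0(\cH_\phi(kP))$. These subbundles increase with $k$. Hence there is some $k\le\rho$ with $\cS_k=\cS_{k+1}=:\cS$.

We claim that $\cS$ is stable under $\mathcal{H}om(U\otimes\O_C,\cM_\phi)$. Let $s\in H^0(\cH_\phi(kP))$. By Grauert's theorem, $s$ extends to a family of sections $\tilde s(\psi)\in H^0(\cH_\psi(kP))$ for $\psi$ near $\phi$. A section of a pulled back bundle can be differentiated along the fibers of $\mathrm{ev}$. Differentiating $\tilde s$ gives an $\O_C$-linear map:
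\[ \nabla\tilde s\colon U^\vee\otimes\cM_V\to\cH_\phi(kP).\]
By Lemma \ref{generated}, its image lies in $\cS_{k+1}(kP)=\cS(kP)$.

Now fix $c\in C$ and $\xi\in\Hom(U,\cM_\phi|_c)\subseteq\mathfrak{gl}(U)$. Put $\gamma_t=\exp(t\xi)$. The maps $\phi\gamma_t$ all have the same value at $c$, so the curve $t\mapsto(\phi\gamma_t,c)$ lies in a fiber of $\mathrm{ev}$. Moreover $\gamma_t$ induces an isomorphism $\cH_{\phi\gamma_t}\to\cH_\phi$, which on the fiber at $c$ is the action of the stabilizer of $\phi(c)$. For small $t$, the element $\gamma_t\cdot\tilde s(\phi\gamma_t)$ is a global section of $\cH_\phi(kP)$, so its value at $c$ lies in $\cS(kP)|_c$. Differentiating at $t=0$ gives:
\[ \xi\cdot s(c)+(\nabla\tilde s)_c(\phi\xi)\in\cS(kP)|_c .\]
The second term lies in $\cS(kP)|_c$, and therefore so does the first. Since the sections $s$ span $\cS$ generically, the claim follows.

Applying Lemma \ref{invariant} over $\Bbbk$, we get $\cS=\cH_p(\phi,\cG)\otimes T$ for some submodule $G$. A bundle that is generically generated by its sections contains a trivial subsheaf of full rank, so its $h^0$ is at most its degree plus its rank. Hence:
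\[ h^0(\cH_\phi)=h^0(\cS)\le h^0(\cS(kP))\le\deg\cS+\rho^2\deg P+\rho. \qedhere\]
\end{proof}

\section{The complete linear series}

In this section, we pass from $m$ general sections to all of $V$. We keep the notation of Section 2, and we allow an extra twist, which will be needed in Section 5.

\begin{prop}\label{limit}
Let $\cK$ be a coherent graded $\wedge\cE^\vee$-module with generic fiber $K$. Let $d\to\infty$ with $p/N\to x\in(0,1)$, and let $T_d$ be line bundles with $\deg T_d/d\to\beta$. Then:
\[ \frac{h^0(\cH_p(V,\cK)\otimes T_d)}{d\binom Np}\to\max_{G\subseteq K}\delta_\beta(G;x),\qquad
\frac{h^1(\cH_p(V,\cK)\otimes T_d)}{d\binom Np}\to-\min_{K\twoheadrightarrow Q}\delta_\beta(Q;x).\]
\end{prop}

\begin{proof}
We will use repeatedly that, for fixed $0\le i\le m$:
\begin{equation}\label{binomial}
\binom{N-m}{p-i}\Big/\binom Np\to x^i(1-x)^{m-i}.
\end{equation}
By \eqref{pieces}, the torsion submodule of $\cK$ contributes a sheaf of length $O(\binom Np)$. So we may assume that $\cK$ is locally free.

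For a fixed submodule $G$, formula \eqref{degree} with $m=N$, together with \eqref{binomial} and Riemann--Roch, gives:
\begin{equation}\label{chi}
\chi\big(\cH_p(V,\cG)\otimes T_d\big)\Big/\,d\binom Np\to\delta_\beta(G;x).
\end{equation}
Put $\Psi(y)=\max_G\delta_\beta(G;y)$, a continuous function on $[0,1]$. By \eqref{chi}, the lower limit of the normalized $h^0$ is at least $\Psi(x)$.

For the upper bound, fix $m>e$, and for each $d$ choose a general $\phi\colon U=\C^m\hookrightarrow V$. Filter $\wedge V^\vee$ by the powers of the ideal generated by $U^\perp$. The quotients $\wedge^lU^\perp\otimes\wedge U^\vee\otimes\O_C$ are locally free over $\wedge\cE_d^\vee$. Hence $\cH_p(V,\cK)$ has a filtration with quotients $\wedge^{p-i}(V/U)\otimes\cH_i(\phi,\cK)$, and:
\begin{equation}\label{subadditive}
h^0\big(\cH_p(V,\cK)\otimes T_d\big)\le\sum_{i=0}^m\binom{N-m}{p-i}\,h^0\big(\cH_i(\phi,\cK)\otimes T_d\big).
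\end{equation}

We estimate the right side with Lemma \ref{key} and \eqref{degree}. The degrees of the subsheaves $\cG_j\subseteq\cK_j$ are bounded above. Also, writing $y=i/m$, we have uniformly in $i$:
\[ \binom{m-e}{i-j}\Big/\binom mi=y^j(1-y)^{e-j}+O(1/m),\qquad\frac{i-j}{m-e}=y+O(1/m).\]
Therefore, with an implied constant depending only on $K$, $e$ and $\beta$:
\[ \limsup_{d\to\infty}\frac{h^0(\cH_i(\phi,\cK)\otimes T_d)}{d}\le\binom mi\Big(\Psi\big(\tfrac im\big)+O(1/m)\Big).\]
By \eqref{binomial} and \eqref{subadditive}, the upper limit of the normalized $h^0$ is at most:
\[ \sum_{i=0}^m\binom mi x^i(1-x)^{m-i}\,\Psi\big(\tfrac im\big)+O(1/m).\]
This tends to $\Psi(x)$ as $m\to\infty$, by Bernstein's approximation theorem. The first limit follows. The second follows from the first and \eqref{chi} with $G=K$, because $\delta_\beta$ is additive in exact sequences.
\end{proof}

\section{Asymptotics of normalized Betti numbers}

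In this section, we prove the limit formula and evaluate it for fibers with a pure resolution. Put $\cR_q=f_*A^q$ for $q\ge0$, and $\cE=\cR_1$. Let $\cK_{j,q}$ be the homology of the Koszul complex $\wedge^\bullet\cE\otimes\cR_\bullet$ at $\wedge^j\cE\otimes\cR_q$. Then $\cK^q=\bigoplus_j\cK_{j,q}$ is a $\wedge\cE^\vee$-module with generic fiber $K^q$. For an integer $w$, consider the Koszul complex on $C$:
\[ \mathcal C^i=\wedge^{w-i}V\otimes\cR_i(idD),\qquad i\ge0 .\]
Its complex of global sections computes the groups $K_{w-i,i}(X;L_d)$.

\begin{lem}\label{homology}
The $i$-th cohomology sheaf of $\mathcal C^\bullet$ is $\cH_{w-i}(V,\cK^i)(idD)$.
\end{lem}

\begin{proof}
Contraction makes the direct sum of these sheaves, over all $w$, a $\wedge V^\vee$-module. The evaluation $V\otimes\O_C\to\cE_d$ induces a $\wedge\cE_d^\vee$-linear map from this module to $\bigoplus_j\cK_{j,i}((i+j)dD)$. By adjunction we get a map to $\cH(V,\cK^i)(idD)$. Locally $V\otimes\O_C=\cM_V\oplus\cE_d$, and $\cM_V$ acts by zero. So the homology is $\wedge\cM_V$ tensored with the Koszul homology of $\cE_d$, and our map is the identification \eqref{split}.
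\end{proof}

\begin{thm}\label{main}
Fix $q\ge1$. If $d\to\infty$ and $p/N\to x\in(0,1)$, then
\[ \frac{k_{p,q}(X;L_d)}{d\binom Np}\to\Phi_q(x)=\max_{G\subseteq K^q}\delta_q(G;x)-\frac{1-x}{x}\min_{K^{q-1}\twoheadrightarrow Q}\delta_{q-1}(Q;x).\]
\end{thm}

\begin{proof}
Take $w=p+q$. For $d\gg0$ we have $H^1(\mathcal C^i)=0$ for $1\le i\le q$, while $h^1(\mathcal C^0)=g\binom Nw$. By the first hypercohomology spectral sequence, $k_{p,q}$ differs from $\dim\mathbb H^q(\mathcal C^\bullet)$ by $O(\binom Np)$. Since $C$ is a curve, the second spectral sequence and Lemma \ref{homology} give:
\begin{equation}\label{hyper}
\dim\mathbb H^q(\mathcal C^\bullet)=h^0\big(\cH_p(V,\cK^q)(qdD)\big)+h^1\big(\cH_{p+1}(V,\cK^{q-1})((q-1)dD)\big).
\end{equation}
Now apply Proposition \ref{limit}, and note that $\binom N{p+1}/\binom Np\to(1-x)/x$.
\end{proof}

To evaluate the extrema we pair a resolution with a supernatural bundle, a technique due to Eisenbud and Schreyer. They prove the following \cite[Theorem 6.1]{ES}. Over any field, given integers $z_1>\dots>z_l$, there is a vector bundle $\mathcal F$ on $\P^l$ such that $H^i(\mathcal F(t))\neq0$ exactly when $z_i>t>z_{i+1}$. Here $z_0=\infty$ and $z_{l+1}=-\infty$.

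\begin{lem}\label{pure}
Let $R$ be a graded Cohen--Macaulay module with a pure resolution over a polynomial ring over $\Bbbk$. Let $K=\bigoplus_jK_{j,q}(R)$ be a row of its Koszul homology, and let $G\subseteq K$ be a submodule. Then $\dim G_j/\dim K_j$ is non-increasing on the interval of those $j$ with $K_j\ne0$.
\end{lem}

\begin{proof}
Reduction modulo a regular sequence of linear forms preserves Koszul homology and restricts the exterior action to a subalgebra. So we may assume that $R$ has finite length over a polynomial ring $S$ in $c\ge1$ variables. Let $F_\bullet$ be its minimal resolution, with degrees $d_0<\dots<d_c$. Suppose that $K_j$ and $K_{j+1}$ are nonzero, so that $d_{j+1}=d_j+1$.

Contraction with a nonzero $\lambda\in S_1^\vee$ is the connecting map on $\operatorname{Tor}(R,-)$ given by the module $S/(\ker\lambda+S_{\ge2})$ of length two. Computing this map with $F_\bullet$ shows that the linear matrix $F_{j+1}\to F_j$ is given, up to sign, by the contraction $K_{j+1}\to S_1\otimes K_j$.

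Take $\mathcal F$ on $\P^{c-1}$ with the $z$'s equal to the numbers $-d_i$ for $i\ne j,j+1$. The complex $\widetilde F_\bullet\otimes\mathcal F$ is exact. Only two of its terms have cohomology, and this cohomology lies in the same degree $l$. So the differential induces an isomorphism of nonzero spaces:
\[ K_{j+1}\otimes H^l(\mathcal F(-d_{j+1}))\to K_j\otimes H^l(\mathcal F(-d_j)).\]
It carries $G_{j+1}\otimes H^l(\mathcal F(-d_{j+1}))$ into $G_j\otimes H^l(\mathcal F(-d_j))$. Comparing dimensions finishes the proof.
\end{proof}

Write $\pi(G;x)=\sum_j\dim G_j\,x^j(1-x)^{e-j}$. The factor $j+\beta-ex$ increases with $j$. So whenever $K\ne0$ and $\dim G_j/\dim K_j$ is non-increasing, Chebyshev's sum inequality gives, with $Q=K/G$:
\begin{equation}\label{chebyshev}
\delta_\beta(G;x)\le\frac{\pi(G;x)}{\pi(K;x)}\,\delta_\beta(K;x),\qquad
\delta_\beta(Q;x)\ge\frac{\pi(Q;x)}{\pi(K;x)}\,\delta_\beta(K;x).
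\end{equation}
Consequently, if the section ring $R(Y)=\bigoplus_{q\ge0}H^0(Y,A^q)$ is Cohen--Macaulay with a pure resolution over $\Sym E$, then:
\begin{equation}\label{pure formula}
\Phi_q(x)=\max\{0,\delta_q(K^q;x)\}+\frac{1-x}{x}\max\{0,-\delta_{q-1}(K^{q-1};x)\}.
\end{equation}

Two identities, valid for any fiber, make this easy to compute. First, $K^0$ is one-dimensional and sits in degree $0$, so:
\begin{equation}\label{row zero}
\delta_0(K^0;x)=-ex(1-x)^e .
\end{equation}
Second, put $\tau=x/(1-x)$, and let $h_Y(t)$ be the Hilbert series of $R(Y)$, viewed as a rational function. Then $\sum_q(-\tau)^q\pi(K^q;x)=h_Y(-\tau)$. Applying $x(1-x)\frac{d}{dx}$ gives:
\begin{equation}\label{hilbert}
\sum_q(-\tau)^q\,\delta_q(K^q;x)=x(1-x)\frac{d}{dx}h_Y(-\tau).
\end{equation}

\begin{thm}\label{ruled}
Suppose that $Y\cong\P^1$ and $\deg A|_Y=a$. Then
\begin{align*}
\Phi_1(x)&=(1-x)^2\max\{\,a+1-2ax,\ (a+1)(1-x)^a\,\},\\
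\Phi_2(x)&=\frac{(1-x)^3}{x}\max\{\,0,\ (a+1)(1-x)^a-(a+1-2ax)\,\}.
\end{align*}
\end{thm}

\begin{proof}
Here $e=a+1$, and $R(Y)$ has a pure resolution that lies in rows $0$ and $1$. We have $h_Y(-\tau)=(1-x)(1-ax)$. So \eqref{row zero} and \eqref{hilbert} give:
\begin{equation}\label{row one}
\delta_1(K^1;x)=(1-x)^2\big(a+1-2ax-(a+1)(1-x)^a\big).
\end{equation}
Substitute this in \eqref{pure formula}.
\end{proof}

For $a\ge2$, the last factor in \eqref{row one} is concave, vanishes at $0$, is positive at $\frac12$ and is negative at $1$. This gives the crossing point $x_a$ of the Introduction. The scroll $\P(\cE)$ has $\Phi_1(x)=(a+1)(1-x)^{a+2}$ by \eqref{row zero}, and its linear syzygies are linear syzygies of $X$. So for $x\ge x_a$ they fill all but a vanishing fraction of $K_{p,1}(X;L_d)$.

\section{The middle of the Betti table}

In this section, we take up normality. By Theorem \ref{main} and Stirling's formula, row $q$ is asymptotically normal whenever $\Phi_q(\frac12)>0$. For a ruled surface $\Phi_2(\frac12)=0$, so we need a finer statement.

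\begin{prop}\label{growth}
Let $X$ be a smooth surface with $Y\cong\P^1$, and let $p=\lfloor N/2\rfloor$. There is an $\eta>0$ such that $k_{p+1,2}\ge(1+\eta)\,k_{p,2}$ for all $d\gg0$.
\end{prop}

We will use two standard facts about a nonempty family $\mathcal A$ of $l$-element subsets of an $n$-element set. The distance between two such subsets $I,I'$ is $|I\setminus I'|$.

\begin{enumerate}
\item[(a)] Suppose that $\exp(-k^2/8n)\le\frac12$, and that fewer than half of all $l$-subsets lie within distance $k$ of $\mathcal A$. Then $|\mathcal A|\le\exp(-k^2/8n)\binom nl$. Indeed, by Azuma's inequality \cite{Mc}, the distance from a random subset to $\mathcal A$ deviates from its mean by at least $k/2$ in a given direction with probability at most $\exp(-k^2/8n)$. So the mean is at least $k/2$, and the bound follows.
\item[(b)] If $|\mathcal A|=\binom yl$ with $y\ge l$ real, then at least $\binom y{l-1}$ subsets of size $l-1$ are contained in members of $\mathcal A$. This is Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo}.
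\end{enumerate}

\begin{proof}[Proof of Proposition \ref{growth}]
\emph{Step 1: a formula for row $2$.} Let $M_A=\ker(f^*\cE\to A)$. The sheaf $\cK_{j,2}$ embeds in $R^1f_*(\wedge^{j+1}M_A\otimes A)$. This direct image vanishes, because $\wedge^{j+1}M_A\otimes A$ is a quotient of $f^*\!\wedge^{j+2}\cE$, the fibers of $f$ are curves, and $R^1f_*\O_X=0$. Thus $\cK^2=0$.

Let $\cZ_j=\ker(\wedge^j\cE\otimes\cR_1\to\wedge^{j-1}\cE\otimes\cR_2)$. Then $\cZ=\bigoplus\cZ_j$ is a $\wedge\cE^\vee$-module, locally free over $\O_C$. Call its generic fiber $Z$. Take $w=i+1$ and delete the term $\mathcal C^0$ from $\mathcal C^\bullet$. For $d\gg0$, the second hypercohomology of the remaining complex is $K_{i-1,2}(X;L_d)$. By the proof of Lemma \ref{homology}, its first two cohomology sheaves are $\cH_i(V,\cZ)(dD)$ and $0$. Serre duality gives:
\begin{equation}\label{dual}
k_{i-1,2}=h^0(\cN_i),\qquad\cN_i=\cH_i(V,\cZ)^\vee\otimes\omega_C(-dD).
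\end{equation}

\emph{Step 2: every nonzero quotient $Q$ of $Z$ has $\delta_1(Q;\frac12)>0$.} The module $Z$ is an extension of $K^1$ by the module of boundaries $B=\bigoplus_{j\ge0}\wedge^{j+1}E$. It therefore suffices to treat quotients of $K^1$ and of $B$. If $K^1\ne0$, then $a\ge2$, and $\delta_1(K^1;\frac12)>0$ by \eqref{row one}. Also:
\[ \delta_1(B;\tfrac12)=2^{-e}\sum_{l\ge1}\binom el\Big(l-\frac e2\Big)=2^{-e-1}e>0 .\]
Up to a shift, $B$ is a quotient of $\wedge E$, which is the Koszul homology of the residue field of $\Sym E$. So Lemma \ref{pure} applies to both modules, and \eqref{chebyshev} proves the claim.

Only finitely many dimension vectors occur. Hence we can fix $\epsilon>0$ such that $\delta_\beta(Q;\frac12)\ge0$ for all $Q$, where $\beta=1-2\epsilon\deg P$.

\emph{Step 3: $k_{p,2}$ is exponentially small.} Put $\cN=\cN_{p+1}$. Let $S_k$ be the subspace of the generic fiber of $\cN$ spanned by $H^0(\cN(kP))$. Let $M$ be the generic fiber of $\cM_V$, and choose a splitting as in \eqref{split}. The bundle $V^\vee\otimes\cM_V$ acts on $\cN$, so Lemma \ref{generated} gives:
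\begin{equation}\label{expansion}
S_k+\mathfrak{gl}(M)\cdot S_k\subseteq S_{k+1}.
\end{equation}
Now take $k=\lfloor\epsilon d\rfloor$. Multiply generically independent sections of $\cN(kP)$ by $H^0(\O_C(kP))$, and use Serre duality, Step 2 and Proposition \ref{limit}. We get:
\[ k\cdot\dim S_k\le h^0(\cN(2kP))=o\Big(d\binom Np\Big),\qquad\text{so}\qquad\dim S_k=o\Big(\binom Np\Big).\]

As a $\mathfrak{gl}(M)$-module, the generic fiber of $\cN$ is a sum of boundedly many spaces $\wedge^{p+1-j}M^\vee$. Each has dimension asymptotic to $2^{-e}\binom Np$. Filter by partial sums, and let $S_t^\alpha$ be the subspace that $S_t$ induces in the $\alpha$-th summand. These subspaces still satisfy \eqref{expansion}. Choose a basis of $M$, and let $\mathcal A_t^\alpha$ be the family of subsets indexing the lexicographically leading monomials of $S^\alpha_t$.

An elementary matrix replaces one basis vector by another, and it preserves the order among the monomials that it does not kill. Hence $\mathcal A_k^\alpha$ contains every subset within distance $k$ of $\mathcal A_0^\alpha$. Since $|\mathcal A_k^\alpha|\le\dim S_k$, fact (a) applies. It gives $\dim S_0\le 2^N\exp(-c_1N)$ for some $c_1>0$.

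Finally, $\wedge^l\cM_V^\vee\cong\wedge^{N-e-l}\cM_V\otimes\det\cE_d$ is a subbundle of a sum of copies of $\det\cE_d$. By \eqref{pieces}, for $d\gg0$ no nonzero section of $\cN$ vanishes at $(e+1)d$ distinct points. All sections lie in a subbundle of rank $\dim S_0$. So for some $c_2>0$:
\begin{equation}\label{small}
k_{p,2}=h^0(\cN)\le(e+1)d\cdot\dim S_0\le2^N\exp(-c_2N).
\end{equation}

\emph{Step 4: growth.} The space $W=\bigoplus_iH^0(\cN_i)$ is a $\wedge V^\vee$-module in which $V^\vee$ raises $i$ by one. At a point $c\in C$, the module $\cZ|_c$ is a quotient of a sum of shifted copies of $\wedge\cE|_c$. The functor $H$ is exact and takes $\wedge\cE|_c$ to $\wedge V$. So, evaluating at sufficiently many points, we obtain an embedding of modules:
\[ W_i\subseteq\bigoplus_\alpha\wedge^{i+\sigma_\alpha}V^\vee,\qquad0\le\sigma_\alpha\le e .\]
The initial module of $W$ is a direct sum of monomial ideals $J_\alpha$, and it has the same Hilbert function as $W$.

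Consider the monomials of $J_\alpha$ of degree $p+1+\sigma_\alpha$, assuming that there are any. Their complements form a family of $\binom yl$ subsets of size $l=N/2+O(1)$, for some real $y\ge l$. By \eqref{small}, $y\le(1-c_3)N$, where $c_3>0$ is independent of $\alpha$ and $d$. By fact (b), the number of monomials of $J_\alpha$ in the next degree is larger by a factor of at least:
\[ \frac{l}{y-l+1}\ge1+\eta\]
for a fixed $\eta>0$. Summing over $\alpha$ and using \eqref{dual} completes the proof.
\end{proof}

\begin{thm}\label{normal}
Row $1$ is always asymptotically normal. If $X$ is a smooth surface and $H^1(Y,A)=0$, then row $2$ is asymptotically normal if and only if $Y$ has positive genus.
\end{thm}

\begin{proof}
By \eqref{row zero} we have $\Phi_1(x)\ge e(1-x)^{e+1}>0$. This proves the first statement.

Suppose that $Y$ has genus $0$. Then $Y\cong\P^1$ by Tsen's theorem. Normality would force $k_{p,2}\ne0$ for $d\gg0$ and $k_{p+1,2}/k_{p,2}\to1$, where $p=\lfloor N/2\rfloor$. This contradicts Proposition \ref{growth}.

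Suppose that $Y$ has genus $g_Y>0$. A base point free pencil in $E$ gives a regular sequence on $R(Y)$. Let $\bar R$ and $\bar E$ be the quotients of $R(Y)$ and $E$ by this pencil. Since $H^1(Y,A)=0$, the pencil trick gives $\bar R_2\cong H^1(\O_Y)$ and $\bar R_q=0$ for $q\ge3$. So $K^2$ is a quotient of the $\wedge\bar E^\vee$-module $K'=\wedge\bar E\otimes\bar R_2$. It is nonzero, since the two agree in the top degree $e-2$. As $\dim\bar E=e-2$, we compute:
\[ \delta_2(K';x)=g_Y(1-x)^2\big((e-2)x+2-ex\big)=2g_Y(1-x)^3>0 .\]
Lemma \ref{pure} applies to $K'$, which is the Koszul homology of a sum of copies of the residue field. By \eqref{chebyshev} we get $\Phi_2(x)\ge\delta_2(K^2;x)>0$.
\end{proof}

For a ruled surface, Theorem \ref{ruled} gives $\Phi_1(\frac12)=\frac14$. So $k_{p,1}\sim\frac d4\binom Np$ in the middle of the table, whatever the fiber degree. We close with two further examples.

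\begin{exap}
Let $X$ be an elliptic surface whose general fiber is embedded as an elliptic normal curve of degree $e\ge3$. The resolution of the fiber is pure, $K^2$ is one-dimensional in degree $e-2$, and $h_Y(-\tau)=1-ex(1-x)$. From \eqref{pure formula}--\eqref{hilbert} we find:
\begin{align*}
\Phi_1(x)&=e(1-x)^2\max\{\,1-2x+x^{e-1},\ (1-x)^{e-1}\,\},\\
\Phi_2(x)&=\frac{e(1-x)^3}{x}\max\{\,x^{e-1},\ 2x-1+(1-x)^{e-1}\,\}.
\end{align*}
\end{exap}

\begin{exap}
A row need not be unimodal. Let $Y_0\subset\P^5$ be a smooth quartic section of a quintic del Pezzo surface, and let $X=Y_0\times\P^1$ with $L_d=\O(1)\boxtimes\O(d)$. Then $K^2=K_{3,2}$ and $K^3=K_{1,3}$ are one-dimensional, so:
\[ \Phi_3(x)=x(1-x)^5\max\{0,4-6x\}+x^2(1-x)^4\max\{0,6x-5\}.\]
Here $\cM_V=\O(-1)^{6d}$, and \eqref{hyper} computes $k_{p,3}$ exactly. For $d\ge2$, it is nonzero precisely when $1\le p\le4d+1$ or $5d+4\le p\le6d+2$.
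\end{exap}

\begin{thebibliography}{BCE+}

\bibitem[B1]{B1} J.~Bruce, \emph{Asymptotic syzygies in the setting of semi-ample growth}, arXiv:1904.04944.

\bibitem[B2]{B2} J.~Bruce, \emph{The quantitative behavior of asymptotic syzygies for Hirzebruch surfaces}, arXiv:1906.07333.

\bibitem[BCE+]{BC} J.~Bruce, D.~Corey, D.~Erman, S.~Goldstein, R.~Laudone and J.~Yang, \emph{Syzygies of $\P^1\times\P^1$: data and conjectures}, J. Algebra 593 (2022).

\bibitem[Bu]{Bu} D.~Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994).

\bibitem[EEL]{EEL} L.~Ein, D.~Erman and R.~Lazarsfeld, \emph{Asymptotics of random Betti tables}, J. Reine Angew. Math. 702 (2015), 55--75.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. 190 (2012).

\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

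\bibitem[Er1]{Er1} D.~Erman, \emph{The Betti table of a high degree curve is asymptotically pure}, arXiv:1308.4661.

\bibitem[Er2]{Er2} D.~Erman, \emph{About how large are algebraic Betti numbers?}, arXiv:2506.08133.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[LRT]{LRT} B.~Lehmann, E.~Riedl and S.~Tanimoto, \emph{Non-free sections of Fano fibrations}, preprint, 2023.

\bibitem[Le]{Le} A.~Lemmens, \emph{On the $n$-th row of the graded Betti table of an $n$-dimensional toric variety}, J. Algebraic Combin. 47 (2018).

\bibitem[Lo]{Lo} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem[Mc]{Mc} C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge University Press.

\bibitem[P]{P} J.~Park, \emph{Asymptotic nonvanishing of syzygies of algebraic varieties}, arXiv:2305.15802.

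\bibitem[S]{S} F.-O.~Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. 275 (1986).

\end{thebibliography}

\end{document}
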